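\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newcommand{\pp}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cut}[1]{\langle #1\rangle}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{The Hodge class on Severi varieties and collisions of contact points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
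We give a short proof of Fedorchuk's recursion for the degree of the Hodge bundle on one-dimensional linear sections of generalized Severi varieties. The recursion differs from that of Caporaso and Harris by a correction term, originally found by resolving a moduli map inside a product of deformation spaces of tacnodes. We show that this term is half the degree of a discriminant, which records collisions of contact points with the fixed line. Its value then follows from the identity $\sum_{a=1}^{m-1}a(m-a)=(m^3-m)/6$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Statement of the problem}
Write $\pp(d)$ for the projective space of plane curves of degree $d$, and $H_p$ for the hyperplane of curves containing a point $p$. Cutting a Severi variety with enough hyperplanes $H_p$ leaves a one-parameter family of curves, and one wants the degree of the Hodge class $\lambda$ on the family of their normalizations. This degree gives bounds for slopes of effective divisors on $\overline{M}_g$. Through the relations of Diaz and Harris \cite{DH}, it also enters the count of curves with a cusp, a tacnode or a triple point. Fedorchuk \cite{F} determined it by a recursion, Theorem \ref{main} below. Our purpose is to give a simpler proof of that theorem.

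\subsection{Notations and conventions}
The ground field is $\mathbb{C}$, and curves may be reducible. The normalization of $X$ is $X^\nu$, and the geometric genus of a reduced curve $X$ is $1-\chi(\O_{X^\nu})$. A \emph{double point} is a singularity $y^2=x^k$ with $k\geq 2$. A line $L\subset\pp^2$ is fixed throughout. We call a plane curve \emph{clean} if it is nodal, does not contain $L$, and has no node on $L$.

For sequences of non-negative integers we put $|\alpha|=\sum\alpha_i$, $I\alpha=\sum i\alpha_i$, $I^\alpha=\prod i^{\alpha_i}$ and $\binom{\alpha}{\alpha'}=\prod\binom{\alpha_i}{\alpha'_i}$. The $k$th unit sequence is $e_k$.

Consider a family of curves with reduced general fiber over a complete irreducible curve $T$. After a finite base change, the components of the normalized generic fiber extend to families of nodal curves. We write $\lambda_T$ for the total degree of their Hodge bundles, divided by the degree of the base change. For reducible $T$ we add over the components.

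\subsection{Generalized Severi varieties and the recursion}
Let $I\alpha+I\beta=d$ and $g=\binom{d-1}{2}-\delta$, and let $\Omega=\{p_{i,j}\}_{1\le j\le\alpha_i}$ be general points of $L$. Consider the reduced curves $X\not\supset L$ of degree $d$ and geometric genus $g$ whose normalization $\eta\colon X^\nu\to X$ satisfies
\[
\eta^*L=\sum_{j\le\alpha_i} i\,q_{i,j}+\sum_{j\le\beta_i} i\,r_{i,j},\qquad \eta(q_{i,j})=p_{i,j}.
\]
The $q_{i,j}$ are the \emph{fixed} and the $r_{i,j}$ the \emph{moving} contact points. The closure of this locus in $\pp(d)$ is the generalized Severi variety $V^{d,\delta}(\alpha,\beta)(\Omega)$, and its degree is $N^{d,\delta}(\alpha,\beta)$. A subscript $L$ indicates that $L$ has been added to every curve. We use the following results of Caporaso and Harris; see also \cite{BCD} for a detailed account.

\begin{thm}[{\cite[Propositions 2.1, 2.2 and Theorems 1.2, 1.3]{CH}}]\label{CH}
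\leavevmode
\begin{enumerate}
\item The variety $V^{d,\delta}(\alpha,\beta)(\Omega)$ has pure dimension $2d+g-1+|\beta|$. Its general member is clean and has $|\alpha|+|\beta|$ distinct contact points, of which the moving ones avoid any given finite set.
\item For general $q\in L$ there is an equality of cycles
\begin{align*}
V^{d,\delta}(\alpha,\beta)(\Omega)\cdot H_q={}&\sum_{k:\,\beta_k>0} k\,V^{d,\delta}(\alpha+e_k,\beta-e_k)(\Omega\cup\{q\})\\
&+\sum I^{\beta'-\beta}\binom{\beta'}{\beta}V_L^{d-1,\delta'}(\alpha',\beta')(\Omega').
\end{align*}
The last sum runs over $\Omega'\subset\Omega$ of type $\alpha'$, $\beta'\ge\beta$ and $\delta'$ with $I\alpha'+I\beta'=d-1$ and $|\beta'-\beta|+\delta-\delta'=d-1$.
\end{enumerate}
\end{thm}

The components in the two sums are said to be of \emph{Type I} and \emph{Type II}, respectively.

\begin{definition}
Let $C^{d,\delta}(\alpha,\beta)$ be the curve cut on $V^{d,\delta}(\alpha,\beta)(\Omega)$ by the hyperplanes of $2d+g-2+|\beta|$ general points. We put $L^{d,\delta}(\alpha,\beta):=\lambda_{C^{d,\delta}(\alpha,\beta)}$.
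\end{definition}

\begin{thm}[{Fedorchuk \cite[Theorem 1.11]{F}}]\label{main}
We have
\begin{align*}
L^{d,\delta}(\alpha,\beta)={}&\sum_{k:\,\beta_k>0} k\,L^{d,\delta}(\alpha+e_k,\beta-e_k)\\
&+\sum I^{\beta'-\beta}\binom{\alpha}{\alpha'}\binom{\beta'}{\beta}L^{d-1,\delta'}(\alpha',\beta')\\
&+\frac1{12}\sum I^{\beta'-\beta}\binom{\alpha}{\alpha'}\binom{\beta'}{\beta}\Bigl(\sum_k(\beta'_k-\beta_k)(k^2-1)\Bigr)N^{d-1,\delta'}(\alpha',\beta').
\end{align*}
Here $\alpha'\le\alpha$, $\beta'\ge\beta$ and $I\alpha'+I\beta'=d-1$, and the number $|\beta'-\beta|+\delta-\delta'$ equals $d-1$ in the second line and $d-2$ in the third.
\end{thm}

As in \cite{F}, we compare a general hyperplane section of a surface $S$ in the Severi variety with the section by $H_q$. The obstacle is that the moduli map of $S$ is undefined at certain curves $L\cup Y$ with tacnodes. Fedorchuk describes the branches of $S$ at these points inside a product of versal deformation spaces, resolves the map by weighted blow-ups, and computes $\lambda$ on the exceptional curves. His argument is surveyed in \cite[\S3.2]{CFM}, and it is the only earlier proof known to us.

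We keep the tacnodes instead. Near the points in question the normalized universal curve is flat over the normalized surface, so its determinant of cohomology extends $\lambda$ with no blow-up. The correction then appears on the Type II curves themselves. There the fiber consists of $L$ and a second curve, glued along a finite scheme $Z$, and the Mayer--Vietoris sequence produces half the discriminant of $Z$. The local structure of $S$ at the points of indeterminacy is never needed. From \cite{CH} we use only the statement of Theorem \ref{CH}, which is also the starting point of \cite{F}.

Several ingredients come from earlier work. The genus count in Chapter \ref{degeneration} is a version of those in \cite[\S3]{CH} and \cite[\S3]{F}, phrased with stable maps as in Vakil's treatment \cite{V}. Fedorchuk already observes that the points of indeterminacy occur where two contact points merge. Formulas like Lemma \ref{gluing}, for the change in $\lambda$ when nodes collide, are used by Alper, Fedorchuk, Smyth and van der Wyck \cite[\S5]{AFSW}.

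\subsection{Structure of the paper}
Chapter \ref{double} contains two elementary lemmas on curves with double points. In Chapter \ref{degeneration} we construct the extension of $\lambda$. Chapter \ref{contact} keeps track of the contact points on Type II components. In Chapter \ref{calculation} we count their collisions and prove Theorem \ref{main}.

\section{Remarks on families with double points}\label{double}

A flat proper family of reduced curves $\pi\colon\D\to B$ has a determinant of cohomology
\[
\Lambda(\D):=\det R\pi_*\O_\D ,
\]
a line bundle on $B$ whose formation commutes with base change \cite{KM}. If the base is a smooth complete curve $T$ and all fibers are nodal, then
\begin{equation}\label{nodal}
\deg\Lambda(\D)=\lambda_T .
\end{equation}
Indeed, by duality the left side is the degree of the Hodge bundle, and this degree is unchanged by separating the generic nodes or by changing the nodal model.

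\subsection{Normalization}
\begin{lemma}\label{flat}
Let $\X\to U$ be a family of reduced plane curves with at most double points over a normal variety. Then $\X^\nu\to U$ is flat, and its fibers are partial normalizations of those of $\X$ with at most double points. The formation of $\X^\nu$ commutes with dominant base change from a normal variety.
\end{lemma}

\begin{proof}
By Serre's criterion, a flat family of reduced curves over a normal base has normal total space if its general fiber is smooth. So the last assertion follows from the others, which we check analytically near a singular point of a fiber $X_s$.

Let $A$ be the analytic local ring of $U$ at $s$. By Weierstrass preparation, $\X$ has an equation $y^2=\Psi(x)$ with $\Psi\in A[x]$ monic. Over the fraction field write $\Psi=Q^2D$, with $Q$ and $D$ monic and $D$ square-free. Since $A$ is integrally closed, $Q,D\in A[x]$. The family $w^2=D(x)$ is flat with reduced fibers and smooth general fiber, hence normal. The map $y=Qw$ to $\X$ is finite, and birational on every fiber. It is therefore the normalization.
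\end{proof}

\subsection{Gluing}
\begin{lemma}\label{gluing}
Let $\pi\colon\D\to T$ be a flat proper family of reduced curves with at most double points over a smooth complete curve, with nodal general fiber. Divide its irreducible components into two groups, $\D=\D_1\cup\D_2$, and suppose that every singular point of a fiber other than a node lies on the scheme $Z=\D_1\cap\D_2$. Then $Z\to T$ is finite and flat, it is \'etale at nodes of fibers, and
\[
\deg\Lambda(\D)=\lambda_T+\tfrac12\deg\disc(Z/T).
\]
\end{lemma}

\begin{proof}
Near a point of $Z$ the family has an equation $w^2=D(t,x)$, with $D$ a Weierstrass polynomial in $x$. The equation is reducible, so $D=G^2$. Hence $\D_1$ and $\D_2$ are the graphs $w=\pm G$, which are smooth over $T$, and $Z=\{w=G=0\}$. At a node $G$ has degree one in $x$. This proves the claims about $Z$, and shows that $\D_1$ and $\D_2$ are families of nodal curves. The exact sequence
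\[
0\to\O_\D\to\O_{\D_1}\oplus\O_{\D_2}\to\O_Z\to0
\]
and \eqref{nodal} give $\deg\Lambda(\D)=\lambda_T-\deg\pi_*\O_Z$. Finally, the discriminant is the divisor of a section of $(\det\pi_*\O_Z)^{-2}$, which is nonzero because $Z$ is generically \'etale.
\end{proof}

\section{The degeneration and its special points}\label{degeneration}

For $d=1$ every term in Theorem \ref{main} vanishes, so let $d\ge2$. Put $V=V^{d,\delta}(\alpha,\beta)(\Omega)$ and $N=2d+g-1+|\beta|$. Since $g\geq 1-d$, we have $N\ge2$. Choose general points $p_1,\dots,p_{N-2},p\in\pp^2$ and $q\in L$. For a variety or cycle $W$ mapping to $\pp(d)$, write
\[
\cut{W}:=W\cdot H_{p_1}\cdots H_{p_{N-2}}.
\]
A general point imposes one condition on any given family of curves, so this intersection is proper. If the general curve in $W$ is reduced, the intersection is also generically transverse, by generic smoothness applied to the universal curve.

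\subsection{Stable limits}
Let $S$ be the normalization of the surface $\cut V$. By properness of the spaces of stable maps \cite{FP}, there are a smooth projective surface $B$, a generically finite surjection $\rho\colon B\to S$, and a family of stable maps
\[
f\colon\CC\to\pp^2\quad\text{over }B
\]
whose general member is the normalization of the corresponding plane curve $X_b$. After a further cover and blow-up of $B$, the contact points extend to sections $q_{i,j},r_{i,j}\colon B\to\CC$. These may meet each other or pass through nodes, and they play no role in the stability condition. We allow $B$ to be disconnected. Repeating components if necessary, we arrange that $\rho$ has the same degree $\kappa$ over every component of $S$.

A fiber $C_b$ may be disconnected, but none of its connected components is contracted. We have $\chi(\O_{C_b})=1-g$ and $f_*[C_b]=X_b$. Put
\[
R_b:=\sum i\,f(r_{i,j}(b)),
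\]
the divisor of moving contacts on $L$.

\begin{definition}
A point $b\in B$ is \emph{special} if $f_b$ contracts a connected subcurve of positive arithmetic genus, or maps a component of positive geometric genus with degree at least two onto a curve.
\end{definition}

Let $U\subset S$ be the open set of reduced curves with at most double points, and let $\X\to U$ be the universal plane curve.

\begin{lemma}\label{compare}
Let $\rho(b)=s\in U$. Then $b$ is not special if and only if the fiber $(\X^\nu)_s$ is nodal. In that case $\CC=\rho^*\X^\nu$ near $b$. In particular, $b$ is not special if $X_b$ is nodal.
\end{lemma}

\begin{proof}
If $(\X^\nu)_s$ is nodal, then near $b$ both $\rho^*\X^\nu$ and $\CC$ are families of stable maps. They agree generically, hence everywhere, because the stack of stable maps is separated and $B$ is normal. So $f_b$ is a partial normalization and $b$ is not special.

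Conversely, suppose $b$ is not special. A maximal connected contracted subcurve of $C_b$ would have genus zero. By stability it would meet the rest of $C_b$ at least three times, giving a point of multiplicity at least three on $X_b$. So nothing is contracted, and $\CC\to\rho^*\X$ is finite and birational near $b$. As $\CC$ is normal, it equals $\rho^*\X^\nu$ there by Lemma \ref{flat}.
\end{proof}

\subsection{A genus count}
Fix $b\in B$. Let $\ell$ be the multiplicity of $L$ in $X_b$, and let $Y$ be the reduced union of the other components of $X_b$. Let $M$ be the normalization of the union of those components of $C_b$ that map onto components of $Y$. Let $h$ be the dimension of $H^1(\O)$ for the union of the remaining components of $C_b$. Put
\[
\Upsilon(M):=2\deg M-\chi(\O_M)+n(M)-\#(Y\cap\Omega),
\]
where $\deg M$ is the degree of $\O(1)$ on $M$ and $n(M)$ is the number of points of $M$ over $L$. Define $\Upsilon(Y^\nu)$ by the same formula.

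\begin{lemma}\label{count}
We have $\Upsilon(M)+\ell+h\le N$. If equality holds, then the connected components of $f_b^{-1}(L)$ that map to points consist of one through each $r_{i,j}(b)$ and one more over each point of $Y\cap\Omega$. In that case $R_b$ is supported on $Y$.
\end{lemma}

\begin{proof}
Let $P$ run over the connected components of the union of $f_b^{-1}(L)$, the contracted curves and the nodes of $C_b$. Let $n_P$ be the number of points of $M$ over $P$, and set $p_a(P)=0$ if $P$ is a point. Then
\[
g-1=-\chi(\O_M)+\sum_P\bigl(n_P-1+p_a(P)\bigr).
\]
If $f(P)$ is a point, then $n_P\ge1$, because no connected component of $C_b$ is contracted. In particular $f(P)\in Y$. Writing $c$ for the number of connected components of $f_b^{-1}(L)$ and dropping $n_P-1$ for the other $P$, we get
\begin{equation}\label{euler}
g-1\ge-\chi(\O_M)+n(M)-c+h .
\end{equation}

We claim that a component $P$ of $f_b^{-1}(L)$ which maps to a point contains some $q_{i,j}(b)$ or $r_{i,j}(b)$. Let $y$ be the pullback of a local equation of $L$. Choose a compact neighborhood $K$ of $P$ in $\CC$ that meets $f_b^{-1}(L)$ only in $P$. For general $b'$ tending to $b$, the function $|y|$ stays bounded away from zero on $C_{b'}\cap\partial K$, while its minimum on $C_{b'}\cap K$ tends to zero. By the minimum modulus principle, $y$ vanishes on $C_{b'}\cap K$, necessarily at one of the sections. The claim follows in the limit.

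Now at most $\ell$ components of $f_b^{-1}(L)$ map onto $L$. Among those mapping to points, at most $|\beta|$ contain some $r_{i,j}(b)$. The rest contain some $q_{i,j}(b)$, and so lie over distinct points of $Y\cap\Omega$. Thus
\[
c\le\ell+|\beta|+\#(Y\cap\Omega).
\]
Substituting this and $\deg M=d-\ell$ in \eqref{euler} gives the inequality. Equality forces equality in each of the three counts, which gives the remaining assertions.
\end{proof}

\begin{proposition}\label{special}
The special points lie over a finite subset of $S$. If $b$ is special and $X_b\supset L$, then $X_b=L\cup Y$ with $Y$ clean, and $R_b$ is supported on $Y$.
\end{proposition}

\begin{proof}
Regard one branch of $Y$ through each point of $Y\cap\Omega$ as a fixed contact, and all other contacts as moving. This places $Y$ in one of finitely many generalized Severi varieties, of dimension $\Upsilon(Y^\nu)$. Since $Y$ contains $p_1,\dots,p_{N-2}$, Theorem \ref{CH}(1) shows:
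\begin{enumerate}
\item[(a)] $\Upsilon(Y^\nu)\ge N-2$, with equality for only finitely many $Y$, all of them clean;
\item[(b)] only finitely many $Y$ with $\Upsilon(Y^\nu)=N-1$ fail to be clean.
\end{enumerate}

A component $M'$ of $M$ contributes $2\deg M'+g(M')-1+n(M')\ge2$ to $\Upsilon(M)$. If it covers the component $Y'$ of $Y^\nu$ with degree $a$, its contribution exceeds that of $Y'$ by at least
\[
2(a-1)\deg Y'+g(M')-g(Y').
\]
So $\Upsilon(M)-\Upsilon(Y^\nu)$ is at least $2$ unless $M=Y^\nu$. It is at least $3$ if some $M'$ has $a\ge2$ and positive genus, since either $\deg Y'\geq 2$ or $g(Y')=0$. This last case contradicts (a) and Lemma \ref{count}.

Hence a special point $b$ has $h\ge1$, and then (a) and Lemma \ref{count} force $M=Y^\nu$. If $\ell=0$, then $X_b=Y$ and $\Upsilon(Y^\nu)\le N-1$. This curve is not nodal, by Lemma \ref{compare}, so (a) and (b) leave finitely many possibilities. If $\ell\ge1$, then $\ell=h=1$ and $\Upsilon(Y^\nu)=N-2$. Now (a) and the equality case of Lemma \ref{count} finish the proof.
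\end{proof}

\subsection{Extending the Hodge class}
Let $\Sigma\subset U$ be the set over which $\X^\nu$ has a fiber that is not nodal. It is finite, by Lemma \ref{compare} and Proposition \ref{special}. By Lemma \ref{compare}, the two families
\[
\rho^*\X^\nu\ \text{ over }\rho^{-1}(U),\qquad \CC\ \text{ over }B\smallsetminus\rho^{-1}(\Sigma)
\]
agree on the overlap. They glue to a flat proper family $\D\to B$ of curves with at most double points, whose fibers are nodal except at special points. Set $\Lambda:=\Lambda(\D)$.

\begin{corollary}\label{easy}
\leavevmode
\begin{enumerate}
\item $\Lambda\cdot\rho^*H_p=\kappa\,L^{d,\delta}(\alpha,\beta)$.
\item If a component $T$ of $\rho^*H_q$ maps onto a curve of Type I, then $\Lambda\cdot T=\lambda_T$.
\item If a component $T$ of $\rho^*H_q$ is contracted by $\rho$, then $\Lambda\cdot T=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
The point $p$ is general, so $H_p$ misses the images of the special points and of the curves contracted by $\rho$. Thus (1) follows from \eqref{nodal}.

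The point $q$ lies on none of the finitely many curves $Y$ attached to special points. By Proposition \ref{special}, every special point $b$ of $\rho^*H_q$ therefore satisfies $\rho(b)\in U$ and $q\notin R_b$. In case (2) we have $q\in R_b$ for general $b\in T$, hence for all $b\in T$. So $T$ has no special point, and \eqref{nodal} applies.

In case (3) let $s=\rho(T)$. If $s\in U$, then $\D$ is a product over $T$. Otherwise $T$ has no special point. The fibers over $T$ are then nodal, and each of their components of positive geometric genus is birational to a component of the fixed curve $X_s$. These components have constant moduli, so the Hodge bundle has degree zero.
\end{proof}

\section{Contact points on Type II components}\label{contact}

\subsection{Moving the contact points}
The following standard fact lets us prescribe the intersection with $L$ freely.

\begin{lemma}\label{submersion}
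On the smooth variety of clean curves with given degree $k$ and given number of nodes, the map $Y\mapsto Y\cdot L\in\Sym^kL$ is a submersion.
\end{lemma}

\begin{proof}
The tangent space at $Y$ is $H^0(Y^\nu,\mathcal N)$, where $\mathcal N=\omega_{Y^\nu}(3)$ is the normal bundle of $Y^\nu\to\pp^2$. The differential is restriction of sections to the scheme $Y\cap L$. Its cokernel embeds in $H^1(Y^\nu,\omega_{Y^\nu}(2))=0$.
\end{proof}

\subsection{Old and new points}
Let $\widetilde V\subset\pp(d)\times\Sym^{I\beta}L$ be the closure of the set of pairs $(X,R)$, where $X\in V$ is general and $R$ is its divisor of moving contacts. It is birational to $V$.

Take $\delta'$, a subset $\Omega'\subset\Omega$ of type $\alpha'$, and a sequence $\gamma$ with $I\alpha'+I\beta+I\gamma=d-1$. On a general $Y\in V^{d-1,\delta'}(\alpha',\beta+\gamma)(\Omega')$ select, for each $i$, exactly $\beta_i$ of the moving contact points of order $i$. Call these \emph{old}, and call the other $|\gamma|$ moving points \emph{new}. Let $R$ be the part of $Y\cdot L$ supported at the old points. We denote the closure of the set of all such pairs $(L\cup Y,R)$ by $W_\gamma$, leaving $\delta'$ and $\Omega'$ understood. The projection
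\begin{equation}\label{degree}
W_\gamma\to V_L^{d-1,\delta'}(\alpha',\beta+\gamma)(\Omega')\quad\text{has degree }\binom{\beta+\gamma}{\beta}.
\end{equation}

We need to know that the multiplicity in Theorem \ref{CH}(2) is shared equally among the selections. This can be deduced from the theorem itself.

\begin{lemma}\label{refined}
We have $\widetilde V\cdot H_q=E+\sum I^\gamma W_\gamma$, where the sum runs over $(\delta',\Omega',\gamma)$ with $|\gamma|+\delta-\delta'=d-1$, and $E$ is an effective cycle whose push-forward to $\pp(d)$ is the Type I sum of Theorem \ref{CH}(2).
\end{lemma}

\begin{proof}
By Lemma \ref{submersion}, every component of $\widetilde V$ and of $W_\gamma$ dominates the variety of divisors $R$ of type $\beta$. The fibers over a general $R$ are
\[
V^{d,\delta}(\alpha+\beta,0)(\Omega\cup R)\qquad\text{and}\qquad V_L^{d-1,\delta'}(\alpha'+\beta,\gamma)(\Omega'\cup R).
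\]
In characteristic zero, the multiplicity of $H_q$ along a component of $W_\gamma$ can be computed on such a fiber. It equals $I^\gamma$, by Theorem \ref{CH}(2) for $(\alpha+\beta,0)$. So $E$ is effective. By \eqref{degree}, the cycle $\sum I^\gamma W_\gamma$ pushes forward to the whole Type II sum for $(\alpha,\beta)$, and the projection formula gives the push-forward of $E$.
\end{proof}

\section{Calculation of the correction term}\label{calculation}

\subsection{The discriminant of the new points}
Let $W_\gamma$ be a term of Lemma \ref{refined}, let $n=|\gamma|$, and let $\Gamma_\gamma$ be the normalization of the curve $\cut{W_\gamma}$. On a smooth complete curve $T$ with a finite map to $\Gamma_\gamma$ we have a family $L\cup Y_t$. Its new points $x_1,\dots,x_n$, each taken once, define a morphism $T\to\Sym^nL$. Using an affine coordinate on $L$ in which the $x_i(t)$ are finite, put
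\[
c(T):=\frac12\sum_{\substack{t\in T\\ Y_t\text{ clean}}}\ord_t\prod_{i<j}(x_i-x_j)^2 .
\]
Like $\lambda_T$, this number is multiplied by the degree when $T$ is replaced by a finite cover.

\begin{lemma}\label{typeII}
Let $T$ be the normalization of a component of $\rho^*H_q$ which $b\mapsto(X_b,R_b)$ maps onto a component of $\cut{W_\gamma}$. Then $\Lambda\cdot T=\lambda_T+c(T)$.
\end{lemma}

\begin{proof}
A general $b\in T$ is not special, so by Lemma \ref{compare} the fiber $\D_b=C_b$ is a nodal partial normalization of $L\cup Y$. The isolated points of $f_b^{-1}(L)$ correspond to the contact points at which $Y$ has been separated from $L$. Here $\ell=1$ and $\Upsilon(Y^\nu)=N-1$, so equality holds in Lemma \ref{count}. Hence the separated points are those of $\Omega'$ and of $R_b$. In other words, $L$ meets the rest of $C_b$ exactly at the new points.

Write $\D|_T=\D_1\cup\D_2$, where $\D_1$ is the component swept out by $L$, and let $Z=\D_1\cap\D_2$. If $Y_t$ is not clean, then $\D_t$ is nodal by Proposition \ref{special}. If $Y_t$ is clean, then $\D_t$ is a partial normalization of $L\cup Y_t$. Any singularity of it other than a node joins a branch of $L$ to a branch of $Y_t$, and so lies on $Z$. Thus Lemma \ref{gluing} applies, and $Z\to T$ is \'etale wherever $Y_t$ is not clean.

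Over the open set where $Y_t$ is clean, the map $\D_1\to L\times T$ is finite and birational, hence an isomorphism. Being flat, $Z$ is identified there with the divisor $x_1+\dots+x_n$. Its discriminant is $\prod_{i<j}(x_i-x_j)^2$, so $\frac12\deg\disc(Z/T)=c(T)$.
\end{proof}

\subsection{Counting collisions}
\begin{lemma}\label{collisions}
Fix $\delta'$ and $\Omega'$, and let $n=d-1-\delta+\delta'$. Then
\[
\sum_{|\gamma|=n}I^\gamma c(\Gamma_\gamma)=\frac1{12}\sum_{|\gamma'|=n-1}I^{\gamma'}\Bigl(\sum_m\gamma'_m(m^2-1)\Bigr)\binom{\beta+\gamma'}{\beta}N^{d-1,\delta'}(\alpha',\beta+\gamma'),
\]
where $I\gamma=I\gamma'=d-1-I\alpha'-I\beta$.
\end{lemma}

\begin{proof}
Suppose that $Y_t$ is clean at $t\in\Gamma_\gamma$ and that two new points, of orders $a$ and $a'$, collide there. Then $Y_t$ has at least $\delta'$ nodes, and at most $|\beta|+n-1$ contact points outside $\Omega'$. If either bound were strict, $Y_t$ would lie in a generalized Severi variety of dimension less than $N-2$, and could not contain $p_1,\dots,p_{N-2}$. So no other coincidence occurs, and $t$ maps to a point of $\cut{W_{\gamma'}}$, where
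\[
\gamma'=\gamma-e_a-e_{a'}+e_{a+a'} .
\]
By \eqref{degree}, the set $\cut{W_{\gamma'}}$ consists of $\binom{\beta+\gamma'}{\beta}N^{d-1,\delta'}(\alpha',\beta+\gamma')$ points of transverse intersection.

Conversely, take any $\gamma'$ with $|\gamma'|=n-1$ and a point $(L\cup Y,R)$ of $\cut{W_{\gamma'}}$. Choose a new point $z$ of $Y$, of order $m$, and an ordered pair of positive integers $(a,a')$ with $a+a'=m$. Consider the triples $(Y',u,v)$ near $(Y,z,z)$ such that $Y'$ has $\delta'$ nodes and $Y'\cdot L$ is obtained from $Y\cdot L$ by replacing $mz$ with $au+a'v$ and displacing the other moving points. By Lemma \ref{submersion}, these triples form a smooth germ on which $u-v$ has nonzero differential. The hypersurface $u=v$ is the germ of $W_{\gamma'}$, which meets $H_{p_1},\dots,H_{p_{N-2}}$ transversely in one point. Hence these hyperplanes cut out a smooth arc with coordinate $u-v$. On this arc $\prod_{i<j}(x_i-x_j)^2$ vanishes to order two.

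As $(a,a')$ varies, these arcs cover every branch of the curves $\Gamma_\gamma$ through $(L\cup Y,R)$ on which two new points collide at $z$. Each branch is covered with total degree two, corresponding to the two orderings of the colliding points. So each ordered pair contributes $\frac12$ to $c(\Gamma_\gamma)$, where $\gamma=\gamma'-e_m+e_a+e_{a'}$. Since $I^\gamma=I^{\gamma'}aa'/m$, the point $z$ contributes
\[
\frac{I^{\gamma'}}{2m}\sum_{a=1}^{m-1}a(m-a)=I^{\gamma'}\,\frac{m^2-1}{12}
\]
to the left side. Summing over $z$, over the points of $\cut{W_{\gamma'}}$ and over $\gamma'$ gives the formula.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
The divisors $\rho^*H_p$ and $\rho^*H_q$ are linearly equivalent on $B$, so $\Lambda$ has the same degree on both. The map $b\mapsto(X_b,R_b)$ has degree $\kappa$ from $B$ to $\cut{\widetilde V}$. By Lemma \ref{refined} and the projection formula, it pushes $\rho^*H_q$ forward to
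\[
\kappa\Bigl(\cut E+\sum I^\gamma\cut{W_\gamma}\Bigr).
\]
In particular, every component of $\rho^*H_q$ is contracted by $\rho$, or covers a curve of Type I, or covers a component of some $\cut{W_\gamma}$. Corollary \ref{easy} and Lemma \ref{typeII} give the degree of $\Lambda$ in each case. Dividing by $\kappa$, we obtain
\[
L^{d,\delta}(\alpha,\beta)=\sum_k k\,L^{d,\delta}(\alpha+e_k,\beta-e_k)+\sum_{\delta',\Omega',\gamma}I^\gamma\lambda_{\Gamma_\gamma}+\sum_{\delta',\Omega',\gamma}I^\gamma c(\Gamma_\gamma).
\]
There are $\binom{\alpha}{\alpha'}$ subsets $\Omega'$ of type $\alpha'$. Since $L$ is rational, \eqref{degree} gives
\[
\lambda_{\Gamma_\gamma}=\binom{\beta+\gamma}{\beta}L^{d-1,\delta'}(\alpha',\beta+\gamma).
\]
So the second sum is the second line of the theorem, with $\beta'=\beta+\gamma$. By Lemma \ref{collisions}, the third sum is the third line, with $\beta'=\beta+\gamma'$ and $|\gamma'|+\delta-\delta'=d-2$. \qed

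\begin{example}
Let $d=3$, $\delta=0$, $\alpha=3e_1$ and $\beta=0$. Then $S$ is the net of cubics through three points of $L$ and four general points. The section $H_q$ consists of the curves $L\cup Y$, where $Y$ moves in a pencil of conics and both points of $Y\cap L$ are new. All components are rational, so only the correction term survives. Two conics of the pencil are tangent to $L$, and each contributes $\frac12$. Hence $L^{3,0}(3e_1,0)=1$, the familiar degree of $\lambda$ on a pencil of cubics.
\end{example}

\end{document}
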